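\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpn}{\mathbb{F}_p^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title{A degree count for the Erd\H{o}s--Ginzburg--Ziv Problem\\ in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Erd\H{o}s--Ginzburg--Ziv Problem asks how many points of $\Z^n$ are needed to guarantee that some $m$ of them have their centroid in $\Z^n$. Sauermann and Zakharov proved that $D_{\eps,m}\cdot(C_\eps m^\eps)^n$ points suffice for every $\eps>0$, and Han and Zhang recently lowered this to $m\cdot 4^n$ by a computation in a group ring. We give a simpler proof of both results. We keep the first step of Han and Zhang, which is a choice of disjoint spanning sets, and replace their ring-theoretic argument by one degree count for an explicit polynomial. The only prerequisites are linear dependence and Fermat's little theorem.
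\end{abstract}

\section{Introduction}

How long must a sequence of points in $\Z^n$ be before it is forced to contain $m$ terms whose centroid has integer coordinates? The least such length is the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(\Z_m^n)$. Equivalently, it is the least length that forces a sequence in $\Z_m^n$ to have $m$ terms with sum zero.

The answer is $2m-1$ in dimension one, by the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{egz}, and $4m-3$ in dimension two, by a theorem of Reiher \cite{reiher}. In any fixed dimension, Alon and Dubiner \cite{ad-lattice} gave an upper bound that is linear in $m$, and Zakharov \cite{zakharov} obtained the bound $m\cdot 4^n$ provided that the prime factors of $m$ are large in terms of $n$.

For a fixed prime $m$ and growing $n$, the polynomial method of Croot--Lev--Pach \cite{clp} and Ellenberg--Gijswijt \cite{eg} led to exponential bounds whose base is a constant fraction of $m$ (Naslund \cite{naslund}) and later $2\sqrt m$ (Sauermann \cite{sauermann}). Sauermann and Zakharov then brought the base down to $m^{o(1)}$, with an induction that uses both the slice rank method and a hypergraph Balog--Szemer\'edi--Gowers Theorem.

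\begin{theorem}[\cite{sz}]\label{thm-sz}
For each $\eps>0$ there is a constant $C_\eps$, and for each $\eps>0$ and $m\ge 2$ there is a constant $D_{\eps,m}$, such that $\s(\Z_m^n)\le D_{\eps,m}\cdot (C_\eps m^\eps)^n$ for all $n$.
\end{theorem}

They asked whether the base can be made independent of $m$. Han and Zhang showed that it can, by a much shorter argument.

\begin{theorem}[\cite{hz}]\label{thm-hz}
For all positive integers $m$ and $n$, we have $\s(\Z_m^n)\le \binom{2n}{n}(m-1)+1$.
\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of Theorem \ref{thm-hz}, and hence of Theorem \ref{thm-sz}. The simplest earlier proof of either theorem that we know is the one in \cite{hz}. For a prime $m=p$, it has three parts.
\begin{itemize}
\item[(i)] The sequence contains $2p-1$ disjoint weighted blocks with the same moments of degree less than $n$ \cite[Lemma 2.1]{hz}.
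\item[(ii)] The group ring of $\Fpn$ is identified with a truncated polynomial ring. A change of basis using binomial polynomials then turns equality of moments into a congruence modulo the $n$-th power of the augmentation ideal, and any product of $p$ elements of that power vanishes \cite[Lemma 2.2]{hz}.
\item[(iii)] The $p$-th elementary symmetric function of the blocks is evaluated in the group ring, by means of congruences for binomial coefficients \cite[Lemma 2.3]{hz}.
\end{itemize}
We keep the idea of (i), and dispense with (ii) and (iii). In their place we write down one polynomial and observe that each of its monomials is annihilated by one of the blocks, because $(p-1)+(p-1)<2p-1$. The two proofs are related, in that they show the same weighted count of zero-sums to be non-zero. Our contribution is that this can be seen directly, with no group ring, ideals, symmetric functions or binomial congruences.

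The devices we use have well-known sources. Counting the selected terms with an extra equation modulo $p$ comes from the Chevalley--Warning proof of the one-dimensional theorem (see \cite{ad-prescribed}), and for $n=1$ our argument reduces to that proof. Finding a group of variables of low degree in every monomial is the basic step of \cite{clp,eg}, in the symmetric form given by Tao \cite{tao}. Summing the indicator polynomial of a zero-sum against weights that annihilate low degrees appears in the proof of \cite[Proposition 1.3]{zakharov}, for the variant of the problem in which terms may be reused.

The true base remains unknown. It equals $2$ when $m\ge 2$ is a power of two \cite{harborth}, and by a construction of Edel \cite{edel} it is larger than $2.13$ for odd $m\ge 3$. So the answer to the following question lies between $2.13$ and $4$.

\begin{question}
What is the infimum of all $c$ with the property that, for every fixed $m$, we have $\s(\Z_m^n)=O(c^n)$ as $n\to\infty$?
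\end{question}

\textit{Notation.} The coordinates of a vector $x\in\Fpn$ are written $x(1),\dots,x(n)$. By $m$ terms of a sequence we always mean terms in $m$ different positions; their values may coincide.

\section{Proof Overview}

\subsection{Proof Structure}

Both theorems follow from the case of a prime modulus, which we state separately.

\begin{theorem}\label{thm-prime}
Let $p$ be a prime, let $n\ge 1$, and let $R=\binom{2n-1}{n}$ be the number of monomials of degree less than $n$ in $n$ variables. If $N>(2p-2)R$, then every sequence $a_1,\dots,a_N\in\Fpn$ has $p$ terms with sum zero.
\end{theorem}

The passage to general $m$ is classical (see \cite{egz,harborth}), and we include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm-hz} assuming Theorem \ref{thm-prime}]
Put $K=2R=\binom{2n}{n}$ and use induction on $m$, the case $m=1$ being trivial. Write $m=pm'$ with $p$ prime, and take a sequence of $K(m-1)+1$ points in $\Z^n$. As long as more than $K(p-1)$ terms remain, Theorem \ref{thm-prime} lets us remove a group of $p$ terms with centroid in $\Z^n$. Since
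\[K(m-1)+1=p\cdot K(m'-1)+K(p-1)+1,\]
we can remove $K(m'-1)+1$ groups. By induction, some $m'$ of their centroids have their own centroid in $\Z^n$. This point is the centroid of the $m$ terms in the corresponding groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sz} assuming Theorem \ref{thm-hz}]
We have $\binom{2n}{n}(m-1)+1\le m\cdot 4^n$, so we can take $C_\eps=4$ and $D_{\eps,m}=m$.
\end{proof}

Theorem \ref{thm-prime} also contains the version for sets, \cite[Theorem 1.2]{sz}. Indeed, if $A\su\Fpn$ has no $p$ distinct elements with sum zero, then listing the elements of $A$ as a sequence gives $|A|\le(2p-2)R\le p\cdot 4^n$.

\subsection{Outline of proof of Theorem \ref{thm-prime}}

We first find a term $a$ and $2p-1$ disjoint blocks of the sequence such that, for polynomials of degree less than $n$, the values on any one block determine the value at $a$. We then start from $2p-1$ copies of $a$, and allow the $s$-th copy either to stay or to be exchanged for a term of the $s$-th block. Call such a choice a \emph{solution} if the total sum is unchanged and the number of exchanges is divisible by $p$.

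Making no exchange is a solution, and a degree count shows that it cannot be the only one. Any other solution makes exactly $p$ exchanges, so the $p$ new terms have sum $pa=0$. They occupy different positions because the blocks are disjoint.

\section{Preparations}

The blocks are provided by the following variant of \cite[Lemma 2.1]{hz}.

\begin{lemma}\label{lem-blocks}
Let $k\ge 2$ and $v_1,\dots,v_N\in\F_p^R$ with $N>(k-1)R$. Then there are an index $i_0$ and pairwise disjoint sets $B_1,\dots,B_k\su\{1,\dots,N\}$ such that $v_{i_0}\in\operatorname{span}\{v_i\mid i\in B_s\}$ for $s=1,\dots,k$.
\end{lemma}

\begin{proof}
Choose disjoint sets $B_1,\dots,B_{k-1}$, each indexing a linearly independent family, whose union is as large as possible. Each has size at most $R$, so some index $i_0$ is unused. As $i_0$ cannot be added to any of them, $v_{i_0}$ lies in all $k-1$ spans. Finally, put $B_k=\{i_0\}$.
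\end{proof}

\section{Proof of Theorem \ref{thm-prime}}

Let $k=2p-1$, and let $M$ be the set of the $R$ monomials of degree less than $n$ in $n$ variables (including the monomial $1$). Apply Lemma \ref{lem-blocks} to the vectors $v_i=(f(a_i))_{f\in M}$, and put $a=a_{i_0}$. For $s=1,\dots,k$, let
\[X_s=\{(a,0)\}\cup\{(a_i,1)\mid i\in B_s\}\su\Fpn\times\F_p.\]
Since $v_{i_0}$ is a linear combination of the $v_i$ with $i\in B_s$, there is a function $w_s\colon X_s\to\F_p$ with $w_s(a,0)=1$ and
\begin{equation}\label{eq-weights}
\sum_{(x,t)\in X_s}w_s(x,t)f(x)=0\qquad\text{for all }f\in M.
\end{equation}

Consider the following polynomial in $t_1,\dots,t_k$ and the coordinates of $x_1,\dots,x_k$:
\[P=\Bigg(1-\bigg(\sum_{s=1}^k t_s\bigg)^{p-1}\Bigg)\cdot\prod_{j=1}^n\Bigg(1-\bigg(\sum_{s=1}^k\big(x_s(j)-a(j)\big)\bigg)^{p-1}\Bigg).\]
By Fermat's little theorem, $P$ takes the value $1$ if $\sum_s t_s=0$ in $\F_p$ and $\sum_s(x_s-a)=0$ in $\Fpn$, and the value $0$ otherwise. We claim that
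\begin{equation}\label{eq-sum}
\sum_{(x_1,t_1)\in X_1}\cdots\sum_{(x_k,t_k)\in X_k}w_1(x_1,t_1)\cdots w_k(x_k,t_k)\cdot P(x_1,t_1,\dots,x_k,t_k)=0.
\end{equation}
To see this, fix a monomial of $P$. Its total degree in $t_1,\dots,t_k$ is at most $p-1$, so it contains $t_s$ for at most $p-1$ indices $s$. Its total degree in $x_1,\dots,x_k$ is at most $(p-1)n$, so it has degree at least $n$ in $x_s$ for at most $p-1$ indices $s$. As $k>2(p-1)$, some index $s$ is of neither kind. The monomial then depends on $(x_s,t_s)$ only through a factor $f(x_s)$ with $f\in M$, and summing over $X_s$ first gives zero by (\ref{eq-weights}). This proves (\ref{eq-sum}).

The point with $(x_s,t_s)=(a,0)$ for all $s$ contributes $1$ to (\ref{eq-sum}). Hence $P$ is non-zero at some other point of $X_1\times\dots\times X_k$. For that point, the set $S=\{s\mid t_s=1\}$ is non-empty, and its size is divisible by $p$ and at most $2p-1$. So $|S|=p$. Since $pa=0$, and $x_s=a$ for $s\notin S$, we obtain
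\[\sum_{s\in S}x_s=\sum_{s\in S}(x_s-a)=\sum_{s=1}^k(x_s-a)=0.\]
For each $s\in S$ we have $x_s=a_i$ for some $i\in B_s$. The sets $B_s$ are disjoint, so these are $p$ terms of the sequence with sum zero. \qed

\begin{remark}
For fixed $m$, the same proof gives a base below $4$. A monomial of $P$ has degree greater than $(p-1)n/p$ in $x_s$ for at most $p-1$ indices $s$. So we may take $M$ to consist only of the monomials of degree at most $(p-1)n/p$, and then
\[|M|\le\sum_{e_1,\dots,e_n\ge0}2^{(p-1)n/p-e_1-\dots-e_n}=2^{(2-1/p)n}.\]
Running the induction on $m$ with $K=2\lfloor 2^{(2-1/q)n}\rfloor$, where $q$ is the largest prime factor of $m$, yields $\s(\Z_m^n)\le 2(m-1)\cdot 2^{(2-1/q)n}+1$. The argument of \cite{hz} can be adjusted in the same way.
\end{remark}

\end{document}
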